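\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\widetilde{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Stablest Symmetric Sets]{Round Cylinders are the Stablest Symmetric Sets\\ for Small Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Symmetric Gaussian Problem for small correlations, in every dimension and for every measure: among origin-symmetric sets of a given Gaussian measure, only round cylinders and their complements maximize noise stability. At measure $1/2$ the maximizers are the centered ball and its complement. At every other measure, our range of correlations is independent of the dimension. We also prove that an even function $f\colon\R^n\to[-1,1]$ of mean zero has noise stability at most $\frac2\pi\arcsin(\rho^2)$ whenever $|\rho|$ is below an absolute constant. This bound is sharp.

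As one step, we find the exact maximum of the degree two Hermite weight of a set of given measure in $\R^n$, together with all maximizers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X,Y$ be standard Gaussian vectors in $\R^n$, jointly Gaussian with $\E X_iY_j=\rho1_{\{i=j\}}$. The \textbf{noise stability} of a bounded measurable $f\colon\R^n\to\R$ is
$$S_\rho(f):=\E f(X)f(Y).$$
We identify a set with its indicator function. For $0<\rho<1$, Borell \cite{Bor85} showed that half spaces maximize $S_\rho$ among sets of given Gaussian measure.

In their optimal communication lower bound for Gap-Hamming-Distance, Chakrabarti and Regev \cite{CR12} needed an improvement of Borell's inequality for \textbf{symmetric} sets, i.e.\ sets with $A=-A$. Symmetry removes the term of order $\rho$ from $S_\rho(A)$, and their application concerns small $\rho$. Finding the extremal symmetric sets became known as the Symmetric Gaussian Problem \cite{OD12}. Its limit $\rho\to1$ is Barthe's problem on symmetric sets of least Gaussian surface area \cite{Bar01}.

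\subsection{From Balls to Cylinders}

The guess recorded in \cite{OD12} was that centered balls and their complements are extremal. Heilman \cite{Hei21a} confirmed this for $n=1$ and small $\rho$. He also showed, by studying the term of order $\rho^2$, that the guess fails for some measures when $n\geq2$. So lower dimensional balls must be allowed to compete. For $0<v<1$ and $1\leq k\leq n$, let
$$C_k:=\{x\in\R^n\colon x_1^2+\cdots+x_k^2>t_k\},$$
where $t_k=t_k(v)$ is chosen so that $C_k$ has Gaussian measure $v$. Since $S_\rho(1-f)=1-2\E f+S_\rho(f)$, it is enough to consider $v\leq1/2$.

\begin{conj}[\textbf{Symmetric Gaussian Problem, Cylinder Version}]\label{conj}
Let $0<v\leq1/2$ and $-1<\rho<1$. If $A\subseteq\R^n$ is symmetric and has Gaussian measure $v$, then $S_\rho(A)\leq\max_{1\leq k\leq n}S_\rho(C_k)$.
\end{conj}

See \cite{Hei21a,Hei21b,Hei22} for versions of this conjecture. Most progress concerns the surface area limit. There, Barchiesi and Julin \cite{BJ20} treated measures close to $0$ or $1$, and Heilman \cite{Hei21b,Hei22} obtained cylinders under additional hypotheses. The planar case is the subject of recent work of Milman \cite{Mil26}; see also \cite{BJ26}. We know of no earlier result, for any $\rho\neq0$ or for surface area, that covers all measures in a dimension $n\geq3$.

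\subsection{Some Notation}

We write $\E f:=\E f(X)$. Inner products and $L_p$ norms of functions refer to Gaussian measure. Let $P_d$ be the projection onto the Hermite polynomials of degree $d$, and let $W_d(f):=\|P_df\|_2^2$. The Ornstein--Uhlenbeck operator is $T_\rho=\sum_d\rho^dP_d$, so $S_\rho(f)=\langle f,T_\rho f\rangle$. With $R_\rho:=\sum_{d\geq4}\rho^dP_d$, every even $f$ with $|f|\leq1$ satisfies
\begin{equation}\label{expand}
S_\rho(f)=(\E f)^2+\rho^2W_2(f)+\langle f,R_\rho f\rangle,\qquad 0\leq\langle f,R_\rho f\rangle\leq\rho^4.
\end{equation}
Let $p_k$ be the density of a chi-square variable $\chi^2_k$. For $t>0$,
\begin{equation}\label{chi}
\P(\chi^2_{k+2}>t)-\P(\chi^2_k>t)=2p_{k+2}(t),\qquad p_{k+2}(t)=tp_k(t)/k.
\end{equation}
All functions are measurable, and $|c|$ is the Euclidean norm of a vector $c$.

\subsection{Main Results}

\begin{theorem}[\textbf{Cylinders are Stablest, Small Correlation}]\label{main}
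Let $n\geq1$ and $0<v\leq1/2$. There is $\rho_0>0$ such that, for $0<|\rho|\leq\rho_0$, every even $f\colon\R^n\to[0,1]$ with $\E f=v$ satisfies
$$S_\rho(f)\leq\max_{1\leq k\leq n}S_\rho(C_k).$$
\begin{itemize}
\item If $v<1/2$, then $\rho_0$ depends only on $v$. Equality forces $f$ to agree a.e.\ with a rotation of some $C_k$.
\item If $v=1/2$, then equality holds exactly when $f$ agrees a.e.\ with the centered ball of measure $1/2$ or with its complement.
\end{itemize}
\end{theorem}

At $v=1/2$ the maximizer changes with $n$, and our $\rho_0$ depends on $n$. The next theorem gives the dimension-free bound at that measure.

\begin{theorem}[\textbf{Even Borell Inequality, Small Correlation}]\label{arcsin}
There is an absolute constant $\rho_0>0$ with the following property. If $n\geq1$, $|\rho|\leq\rho_0$, and $f\colon\R^n\to[-1,1]$ is even with $\E f=0$, then
$$S_\rho(f)\leq\frac2\pi\arcsin(\rho^2).$$
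\end{theorem}

Since $|X|^2$ and $|Y|^2$ have correlation $\rho^2$, the Central Limit Theorem shows that the functions $\sign(|x|^2-t_n(1/2))$ approach equality as $n\to\infty$.

Both theorems begin with an exact solution of the problem at order $\rho^2$. It needs no symmetry assumption.

\begin{theorem}[\textbf{Sharp Level Two Inequality}]\label{level2}
Let $n\geq1$ and $0<v\leq1/2$. If $f\colon\R^n\to[0,1]$ and $\E f=v$, then
$$W_2(f)\leq\max_{1\leq k\leq n}W_2(C_k)=\max_{1\leq k\leq n}2k\,p_{k+2}(t_k)^2.$$
Equality forces $f$ to agree a.e.\ with a rotation of some $C_k$, or possibly its complement when $v=1/2$. Every maximizing $k$ satisfies
\begin{equation}\label{window}
t_k<k+2\quad\text{if }k\geq2,\qquad\qquad t_k>k\quad\text{if }k<n.
\end{equation}
In particular, $k=n$ when $v=1/2$.
\end{theorem}

The problem in \cite{CR12,OD12} is posed for two sets. Theorem \ref{main} answers it for complementary measures.

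\begin{cor}\label{twoset}
Let $n,v,\rho$ be as in Theorem \ref{main}. Among pairs $A,B\subseteq\R^n$ of Gaussian measures $v$ and $1-v$ with $A=-A$, the probability $\P(X\in A,\,Y\in B)$ is minimized by $A=C_k$, $B=\R^n\setminus C_k$ for some $k$.
\end{cor}

\subsection{Sketch of Proof of Main Theorem}

Our local argument resembles Heilman's proof of three candidate Plurality is Stablest for small correlations \cite{Hei23}, which builds on a spherical decomposition from \cite{HNPTW} and was extended in \cite{Hei26}. That proof restricts a partition to each centered sphere and subtracts its mean there. The mean subtracted part produces a deficit. The means favor the wrong partition, but a weighted Mehler kernel estimate charges their gain to the deficit.

Here the two parts exchange roles. Near $C_k$, the means of $f$ over the centered spheres of $\R^k$ produce the deficit, while the mean subtracted part favors deforming the cylinder. In Section \ref{secstab} we show that its degree two component recovers only a fixed fraction of the deficit, provided \eqref{window} holds. In Section \ref{secchange} we charge all higher degrees to the same deficit.

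It remains to show that a maximizer is close to a cylinder satisfying \eqref{window}. This is the purpose of Theorem \ref{level2}, which is a problem about superlevel sets of quadratic forms. A first variation argument, following Sz\'ekely and Bakirov \cite{SB03}, leaves at most two distinct nonzero eigenvalues. A second variation argument excludes two eigenvalues of the same sign. Eigenvalues of opposite signs are excluded by a global comparison: reversing the negative one strictly improves the form.

For Theorem \ref{arcsin}, the cylinder is replaced by the positivity set of a nearly Gaussian quadratic form. The sum of the fourth powers of its eigenvalues then supplies a second deficit.

\subsection{On the Difficulty of Larger Correlations}

We do not prove Conjecture \ref{conj} for all $\rho$, and we obtain nothing about surface area. Our constants $\rho_0$ come from compactness and are not explicit. For general $\rho$, a maximizer $A$ is a superlevel set of $T_\rho1_A$, which need not be close to a quadratic form. We have no substitute for Lemma \ref{twovalues} in that setting.

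\section{First Variation of Quadratic Forms}

For $c\in\ell_2$, let $Q_c:=\sum_ic_i(X_i^2-1)$. For $0<v<1$ and a centered random variable $Z$ with continuous distribution, let
\begin{equation}\label{lambda}
\Lambda_v(Z):=\max\{\E fZ\colon 0\leq f\leq1,\ \E f=v\}=\min_{t\in\R}\big(\E(Z-t)_++vt\big).
\end{equation}
The minimum is attained when $\P(Z>t)=v$, and the unique maximizer is then $f=1_{\{Z>t\}}$. We write $\Lambda_v(c):=\Lambda_v(Q_c)$, and we let $\kappa_n$ be its maximum over unit vectors $c\in\R^n$.

Let $M(f):=\E f(X)(XX^T-I)$. Then $W_2(f)=\|M(f)\|^2/2$, where the norm is the Hilbert--Schmidt norm. After a rotation, $M(f)=\|M(f)\|\operatorname{diag}(c)$ with $|c|=1$. So if $0\leq f\leq1$ and $\E f=v$, then
\begin{equation}\label{dual}
\sqrt{2W_2(f)}=\E fQ_c\leq\Lambda_v(c)\leq\kappa_n.
\end{equation}

Suppose a unit vector $c$ locally maximizes $\Lambda_v$ among unit vectors with the same support. Put $Z=Q_c$ and choose $t$ with $\P(Z>t)=v$. The linear function $c'\mapsto\E Q_{c'}1_{\{Z>t\}}$ is at most $\Lambda_v(c')$, with equality at $c$. So it also has a local maximum at $c$. With $\kappa=\Lambda_v(c)>0$, this gives
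\begin{equation}\label{EL}
\E(X_i^2-1)1_{\{Z>t\}}=\kappa c_i\qquad\text{whenever }c_i\neq0.
\end{equation}

We use two classical facts. First, every self-decomposable distribution on $\R$ is unimodal \cite{Yam78}. This class contains the Gaussian and chi-square laws, and it is closed under affine maps, independent sums and weak limits. Second, we use the \textbf{rule of signs} \cite[Part V]{PS}. If $F$ is not a.e.\ zero and changes sign at most $m$ times on an interval, then $\lambda\mapsto\int F(r)e^{\lambda r}\d r$ has at most $m$ zeros in its domain of absolute convergence.

\begin{lemma}[\textbf{Two Eigenvalues}]\label{twovalues}
Let $Z=Q_c+\sqrt2\sigma G$ be nonconstant, where $G$ is an independent standard Gaussian, and let $p$ be its density. For $a\neq0$, let $g(a):=\E\,p(t-a\chi^2_2)$. If \eqref{EL} holds with $\kappa>0$, then $g(c_i)=\kappa/2$ whenever $c_i\neq0$. Moreover, the nonzero entries of $c$ take at most two values.
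\end{lemma}

\begin{proof}
Weighting the probability measure by $X_i^2$ changes the law of $X_i^2$ from $\chi^2_1$ to $\chi^2_3$. So, with $\chi_2^2$ independent of $Z$, the left side of \eqref{EL} equals
$$\P(Z+c_i\chi^2_2>t)-\P(Z>t)=2c_ig(c_i).$$
This proves the first claim. Let $F(r):=p(t-r)-\kappa/2$. For $a>0$,
$$2a\big(g(\pm a)-\kappa/2\big)=\int_0^\infty F(\pm r)e^{-r/(2a)}\d r.$$
Since $p$ is unimodal, $F$ has at most two sign changes in total on the two half lines. Since $p$ is integrable, $F$ is not a.e.\ zero on either half line. By the rule of signs, $g(a)=\kappa/2$ has at most two nonzero solutions.
\end{proof}

\section{Second Variation of Quadratic Forms}

\begin{lemma}[\textbf{Nonnegative Forms}]\label{positive}
Let $0<v<1$. Let $c$ be a local maximizer of $\Lambda_v$ on $S^{n-1}\cap[0,\infty)^n$. Then the nonzero entries of $c$ are equal. If there are $k$ of them, then $t_k\leq k+2$ when $k\geq2$, and $t_k\geq k$ when $k<n$.
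\end{lemma}

\begin{proof}
\textbf{Step 1.} We compute the second variation. Restrict to the coordinates in the support of $c$. Let $q:=\sum c_iX_i^2$, and choose $T>0$ with $\P(q>T)=v$. Let $p_0>0$ be the density of $q$ at $T$, and let $\Et$ denote expectation conditioned on $q=T$. The number $g(c_i)$ is the density of $q$ at $T$ after weighting by $X_i^2$. So Lemma \ref{twovalues} gives
$$\Et X_i^2=\beta:=\kappa/(2p_0)\qquad\text{for all }i.$$

Let $\psi:=\sum z_iX_i^2$. Polar coordinates show that $(\eps,T')\mapsto\E(q+\eps\psi-T')_+$ is smooth near $(0,T)$. Its second derivatives there are $p_0\Et\psi^2$, $-p_0\Et\psi$ and $p_0$. Minimizing over $T'$ as in \eqref{lambda}, we find that $\Lambda_v(c+\eps z)$ has second derivative $p_0(\Et\psi^2-(\Et\psi)^2)$ at $\eps=0$. Since $\Lambda_v(c+\eps z)\leq\kappa|c+\eps z|$ for small $\eps$,
\begin{equation}\label{second}
\Et\psi^2-(\Et\psi)^2\leq2\beta\big(|z|^2-\langle c,z\rangle^2/|c|^2\big).
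\end{equation}
Rescaling $c$ and $T$ together changes neither $\Et$, $\beta$ nor \eqref{second}.

\textbf{Step 2.} Suppose the entries are not all equal. By Lemma \ref{twovalues} and rescaling, the first $\ell\geq1$ entries equal some $a\in(0,1)$ and the other $m\geq1$ entries equal $1$. Let $U,V$ be the sums of $X_i^2$ over the two groups. Put $\omega:=1-a$ and $L:=\ell+2$. Under $\Et$ we have $V=T-aU$, and the density of $U$ is proportional to
$$u^{\ell/2-1}(T-au)^{m/2-1}e^{-\omega u/2},\qquad 0<u<T/a.$$
Integrating by parts gives, for every polynomial $\phi$,
\begin{equation}\label{stein}
\Et\big[\phi(U)(\ell V-maU-\omega UV)+2UV\phi'(U)\big]=0.
\end{equation}
We know that $\Et U=\ell\beta$ and $\Et V=m\beta$. So $\phi=1$ gives $\Et UV=\ell m\beta$.

Let $\E^*$ be $\Et$ weighted by $UV/(\ell m\beta)$, and let $h:=L-\E^*U$. Taking $\phi(u)=u$ in \eqref{stein}, and then using $T\,\Et U=a\Et U^2+\Et UV$, we get
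\begin{equation}\label{moments}
\Et U^2=\ell\beta(L+\omega h/a),\qquad T=aL+\omega h+m,\qquad\E^*V=m+h.
\end{equation}
Let $\nu$ be the variance of $U$ under $\E^*$, so that $\E^*UV=(L-h)(m+h)-a\nu$. Taking $\phi(u)=u(T-au)$ in \eqref{stein} gives $L\,\E^*V-(m+2)a\E^*U=\omega\E^*UV$, i.e.
\begin{equation}\label{var}
\omega a\nu=2aL-(m+2+L)ah-\omega h(m+h).
\end{equation}

Under $\E^*$, the density of $U$ is $u^{L/2-1}$ times a log-concave function. Compare it with the gamma density of shape $L/2$ and the same mean. The first exceeds the second on an interval $(u_1,u_2)$ and nowhere else. Integrating their difference against $(u-u_1)(u-u_2)$ shows that $\nu$ is at most the variance of that gamma law, which is $2(L-h)^2/L$. Inserting this in \eqref{var},
\begin{equation}\label{key}
2La^2\leq h\big[m+\ell a+4a^2+\omega h(1+2a/L)\big].
\end{equation}
The bracket is positive, since $h>-m$ by \eqref{moments} and $0<\omega(1+2a/L)<1$. Hence $h>0$.

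\textbf{Step 3.} We contradict \eqref{second}. If $\ell\geq2$, take $\psi=X_1^2-X_2^2$. Rotation invariance in $\R^\ell$ and \eqref{moments} give $\Et\psi=0$ and $\Et\psi^2=4\Et U^2/(\ell L)>4\beta$. This violates \eqref{second}.

If $\ell=1$, take $\psi=U$. Its variance under $\Et$ is $(\Et U\,\Et V-\Et UV)/a=m\beta(\beta-1)/a$. Also $T=\beta(a+m)$, so \eqref{moments} gives $\beta-1=(2a+\omega h)/(a+m)$. Thus \eqref{second} reads
$$\frac{2+\omega h/a}{a+m}\leq\frac{2}{a^2+m},\qquad\text{i.e.}\qquad h\leq\frac{2a^2}{a^2+m}.$$
In particular $h\leq1$. Now \eqref{key} gives $3(a^2+m)\leq m+a+4a^2+\omega(1+2a/3)$. That is, $2m\leq1+2a/3+a^2/3<2$, which is false. So the nonzero entries are equal.

\textbf{Step 4.} Let there be $k$ nonzero entries, and put $t=t_k$. Then $\beta=t/k$. If $k\geq2$, then \eqref{second} with $\psi=X_1^2-X_2^2$ reads $4t^2/(k(k+2))\leq4t/k$. So $t\leq k+2$.

If $k<n$, let $Z:=\sum_{i\leq k}(X_i^2-1)$. By \eqref{chi}, $\Lambda_v(Z)=2kp_{k+2}(t)$. The function $H(T'):=\E(\chi^2_k-T')_+$ is convex and Lipschitz, and $H''=p_k$ near $t$. A Taylor expansion in \eqref{lambda} therefore gives
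$$\Lambda_v\big(Z+\eps(X_{k+1}^2-1)\big)=\Lambda_v(Z)+p_k(t)\eps^2+o(\eps^2).$$
For small $\eps>0$ this is at most $\Lambda_v(Z)\sqrt{1+\eps^2/k}$. So $p_k(t)\leq p_{k+2}(t)$, i.e.\ $t\geq k$.
\end{proof}

\section{A Reflection Inequality}

The identity in the next proof is a standard route to $\E|\xi+\xi'|\geq\E|\xi-\xi'|$ for i.i.d.\ variables; compare \cite{BLRS}. Our two variables have different laws. We center them so that their tail asymmetries, as studied in \cite{vZ79}, change sign at the same point.

\begin{lemma}[\textbf{Reflection}]\label{flip}
Let $0<v\leq1/2$. Let $Z_1,Z_2$ be independent positive multiples of centered chi-square variables, with any degrees of freedom. Then
$$\Lambda_v(Z_1-Z_2)<\Lambda_v(Z_1+Z_2).$$
If $v<1/2$, this also holds with $Z_1=0$.
\end{lemma}

\begin{proof}
Let $\theta:=1-2v\in[0,1)$. For $m\in\R$ and $r>0$, let
$$\Delta_i(m,r):=\P(Z_i>m+r)-\P(Z_i<m-r).$$
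We claim there is a unique $r_1(m)\geq0$ such that $\Delta_1(m,\cdot)+\theta$ is negative on $(0,r_1(m))$ and positive on $(r_1(m),\infty)$.

By an affine change of variables we may replace $Z_1$ by $\chi^2_j$. Then $\Delta_1(m,r)>0$ for $r\geq m$. For $0<r<m$, the derivative $\partial_r\Delta_1=p_j(m-r)-p_j(m+r)$ has the sign of
$$r-\Big(\frac j2-1\Big)\log\frac{m+r}{m-r}.$$
This expression is positive if $j\leq2$. If $j>2$, it is strictly concave and vanishes at $0$. So on $(0,m)$ the function $\Delta_1$ strictly increases and then strictly decreases, with either phase possibly empty, and it ends at a positive value. The claim follows. If $Z_1=0$ and $\theta>0$, the claim holds with $r_1(m)=\max(m,0)$.

In the same way, $\Delta_2(m,\cdot)$ is negative before some $r_2(m)\geq0$ and positive after it. For chi-square variables $\Delta_i$ is continuous in $m$, so the strict signs make $r_i$ continuous. Also $r_i(m)=0$ when $m$ is sufficiently negative.

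Let $t$ attain the minimum in \eqref{lambda} for $Z_1+Z_2$. By the intermediate value theorem, there are $m_1,m_2$ with $m_1+m_2=t$ and $r_1(m_1)=r_2(m_2)$. Write $\Delta_i:=\Delta_i(m_i,\cdot)$ and $t':=m_1-m_2$. For centered $Z$ we have $\E(Z-t)_++vt=(\E|Z-t|-\theta t)/2$. We also have $\int_0^\infty\Delta_2\d r=-m_2$ and
$$|x+y|-|x-y|=2\int_0^\infty(1_{\{x>r\}}-1_{\{x<-r\}})(1_{\{y>r\}}-1_{\{y<-r\}})\d r.$$
Therefore
\begin{align*}
\Lambda_v(Z_1+Z_2)-\Lambda_v(Z_1-Z_2)
&\geq\tfrac12\big(\E|Z_1+Z_2-t|-\E|Z_1-Z_2-t'|\big)-\theta m_2\\
&=\int_0^\infty(\Delta_1+\theta)\Delta_2\d r>0.\qedhere
\end{align*}
\end{proof}

\section{Proof of the Level Two Inequality}

\begin{proof}[Proof of Theorem \ref{level2}]
Let $c$ be a unit vector with $\Lambda_v(c)=\kappa_n$. By Lemma \ref{twovalues}, its nonzero entries take at most two values. By Lemma \ref{flip}, they have the same sign. Since $\Lambda_v(-c)=\Lambda_{1-v}(c)$, Lemma \ref{positive} shows that they are equal, whichever sign they have. If $v<1/2$, the last assertion of Lemma \ref{flip} makes them positive. If $v=1/2$, then $c$ and $-c$ are both maximizers.

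By \eqref{chi}, $M(C_k)$ is $2p_{k+2}(t_k)$ times the projection onto $\R^k$. So the inequality and its equality cases follow from \eqref{dual} and the uniqueness in \eqref{lambda}.

We now prove \eqref{window}. Let $\mathcal F$ be the finite set of nonnegative unit vectors whose nonzero entries are equal. A maximizer $c\in\mathcal F$ is a strict local maximizer, since there are finitely many maximizers. So, as $v'\to v$, the function $\Lambda_{v'}$ has local maximizers on $S^{n-1}\cap[0,\infty)^n$ converging to $c$. They lie in $\mathcal F$ by Lemma \ref{positive}, so they eventually equal $c$. Thus $t_k(v')$ satisfies the inequalities of Lemma \ref{positive} for all $v'$ near $v$. Since $t_k(\cdot)$ is strictly monotone, those inequalities are strict at $v$.

Finally, the median of $\chi^2_k$ is less than $k$ \cite{vZ79}. So \eqref{window} forces $k=n$ when $v=1/2$.
\end{proof}

We also need to describe near maximizers in unbounded dimension. Let $\kappa_\infty:=\sup_n\kappa_n$, which is finite by the Cauchy--Schwarz inequality.

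\begin{lemma}\label{compact}
Let $c^j$ be finitely supported unit vectors with $|c^j_1|\geq|c^j_2|\geq\cdots$ and $\Lambda_v(c^j)\to\kappa_\infty$. If $v<1/2$, then a subsequence converges in $\ell_2$ to a finitely supported vector $c$ with $\Lambda_v(c)=\kappa_\infty$. If $v=1/2$, then $c_1^j\to0$.
\end{lemma}

\begin{proof}
Consider any subsequence converging coordinatewise to some $c$, and let $\sigma:=\sqrt{1-|c|^2}$. By the Central Limit Theorem, $Q_{c^j}$ converges in distribution to $Z:=Q_c+\sqrt2\sigma G$. Conversely, every unit vector $(c',\sigma')\in\ell_2\times\R$ gives a limit of this kind. Under convergence in distribution with bounded variances, $\Lambda_v$ is continuous. So $(c,\sigma)$ maximizes $\Lambda_v$ among these unit vectors, with value $\kappa:=\kappa_\infty$.

Let $\P(Z>t)=v$. The argument for \eqref{EL} gives both \eqref{EL} and $\sqrt2\,\E G1_{\{Z>t\}}=\kappa\sigma$. By Lemma \ref{twovalues}, $c$ is finitely supported.

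Suppose $\sigma>0$. The density $p$ of $Z$ is then positive and smooth, with bounded derivatives. Integration by parts gives $\E G1_{\{Z>t\}}=\sqrt2\sigma p(t)$, so $p(t)=\kappa/2$. With a new independent Gaussian $X_0$, a Taylor expansion in \eqref{lambda} gives
$$\kappa+p(t)\eps^2-\tfrac43p'(t)\eps^3+O(\eps^4)=\Lambda_v\big(Z+\eps(X_0^2-1)\big)\leq\kappa\sqrt{1+\eps^2}.$$
Hence $p'(t)=0$. Split the Gaussian part of $Z$ into two independent parts. Then $p'$ is a Gaussian convolution of the derivative of a smooth unimodal density. By the rule of signs, $t$ is the only zero of $p'$. So $g(a)<p(t)=\kappa/2$ for all $a\neq0$, and $c=0$ by Lemma \ref{twovalues}. Thus $Z$ is Gaussian, $t=0$, and $v=1/2$.

Suppose $\sigma=0$. Then $c^j\to c$ in $\ell_2$. If $c$ has $k$ nonzero entries, it is a maximizer in $\R^{k+1}$. So $v\neq1/2$ by Theorem \ref{level2}.
\end{proof}

\section{Stability Estimates}\label{secstab}

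In this section and the next, we fix $v$ and $k\leq n$ satisfying \eqref{window}. Write
$$C:=C_k,\qquad t:=t_k,\qquad b:=p_{k+2}(t).$$
Fix $\vartheta\in(0,1)$ such that $\vartheta\geq t/(k+2)$ if $k\geq2$, and $\vartheta\geq k/t$ if $k<n$. Constants $K$ depend only on $k,t,\vartheta$.

Write a point of $\R^k\times\R^{n-k}$ as $(\sqrt s\,u,y)$, with $s\geq0$ and $u\in S^{k-1}$. Under Gaussian measure, $s,u,y$ are independent. Let $f\colon\R^n\to[0,1]$ have $\E f=v$, and define
$$w:=f-1_C,\qquad D:=\E\big[|w|\min(|s-t|,1)\big].$$
Then $\E w=0$, and $w(s-t)\leq0$ pointwise. In particular $w$ has constant sign on each sphere, so the deficit $D$ depends only on the spherical means of $f$.

\begin{lemma}\label{degree2}
If $M(f)$ is diagonal and $D\leq b\vartheta/4$, then $W_2(w)\leq2b\vartheta D+KD^{3/2}$.
\end{lemma}

\begin{proof}
We may assume $D>0$. Since $M(w)$ is diagonal, $\|M(w)\|=\E wQ_z$ for some unit vector $z$. Let $\bar z$ be the average of $z_1,\ldots,z_k$. We separate $Q_z$ into a multiple of $s-t$ and a mean subtracted term by setting
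$$\mu:=\sum_{i\leq k}z_iu_i^2,\qquad B:=t(\mu-\bar z)+\sum_{i>k}z_i(y_i^2-1),\qquad\psi:=\mu\cdot(s-t)+B.$$
Then $\psi-Q_z$ is constant, so $\|M(w)\|=\E w\psi$. Also $|\mu|\leq1$, and $B,\psi$ have fourth moments at most $K$. By the choice of $\vartheta$,
\begin{equation}\label{harmonic}
\E B^2=\frac{2t^2}{k(k+2)}\sum_{i\leq k}(z_i-\bar z)^2+2\sum_{i>k}z_i^2\leq\frac{2\vartheta t}{k}.
\end{equation}

Let $0<\eps\leq1/2$. Treating $|s-t|\leq1$ and $|s-t|>1$ separately,
\begin{equation}\label{pointwise}
\eps w\psi-|w|\min(|s-t|,1)\leq\big[w(\eps\psi+s-t)\big]_++\eps^3|\psi|^3.
\end{equation}
Fix $u,y$ and let $r:=\eps B/(1+\eps\mu)$. Then $\eps\psi+s-t=(1+\eps\mu)(s-t+r)$. By the sign of $w$, the first term on the right of \eqref{pointwise} vanishes unless $s$ lies in the interval $J$ with endpoints $t-r$ and $t$. For every real $r$,
$$\int_J|s-t+r|\,p_k(s)\d s\leq p_k(t)r^2/2+K|r|^3.$$
Indeed, $p_k$ is Lipschitz on $[t/2,3t/2]$, and for $|r|>t/2$ the integral is at most $|r|\leq K|r|^3$. Averaging over $u,y$ and using \eqref{harmonic},
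$$\eps\|M(w)\|-D\leq\tfrac12p_k(t)\eps^2\E B^2+K\eps^3\leq b\vartheta\eps^2+K\eps^3.$$
The choice $\eps=\sqrt{D/(b\vartheta)}$ gives $\|M(w)\|\leq2\sqrt{b\vartheta D}+KD$. Now square.
\end{proof}

\section{Change of Measure}\label{secchange}

In \cite{Hei23}, the corresponding estimate uses integrability of the reciprocal of the weight in the deficit. The reciprocal of our weight is not integrable, so we also use $|w|\leq1$.

\begin{lemma}\label{change}
If $|\rho|\leq1/3$, then $\langle w,R_\rho w\rangle\leq K\rho^4D$.
\end{lemma}

\begin{proof}
Let $T'$ be the operator $T_{1/3}$ acting only on $\R^k$. Comparing Hermite coefficients gives $\langle w,R_\rho w\rangle\leq(3\rho)^4\langle w,T'w\rangle$. By Mehler's formula, the kernel of $T'$ with respect to Gaussian measure is at most $Ke^{(s+s')/8}$. Let $\E_1$ denote integration in $s,u$ with $y$ fixed, and let $D_y:=\E_1|w|\min(|s-t|,1)$. It suffices to show that
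$$\E_1|w|e^{s/8}\leq K\sqrt{D_y}.$$
The region $|s-t|\leq t/2$ contributes at most $K(r+D_y/r)$ for every $r>0$, and we optimize over $r$. On the remaining region, $w^2$ has integral at most $KD_y$. There we use the Cauchy--Schwarz inequality and $\E_1e^{s/4}<\infty$.
\end{proof}

\begin{cor}[\textbf{Local Maximality}]\label{local}
There is $\eps_0=\eps_0(k,t,\vartheta)>0$ such that, if $f$ is even, $M(f)$ is diagonal, $D\leq\eps_0$ and $|\rho|\leq\eps_0$, then
$$S_\rho(f)\leq S_\rho(C)-b(1-\vartheta)\rho^2D.$$
\end{cor}

\begin{proof}
We have $T_\rho1_C=F(s)$, where $F$ is a noncentral chi-square tail probability. Let $N$ be Poisson with mean $\rho^2s/(2(1-\rho^2))$. Then $F(s)=\P(\chi^2_{k+2N}>t/(1-\rho^2))$. By \eqref{chi},
$$F'(s)=\frac{\rho^2}{1-\rho^2}\,\E\,p_{k+2+2N}\Big(\frac t{1-\rho^2}\Big).$$
So $F'\geq0$ everywhere, and $F'\geq\rho^2(b-K\rho^2)$ on $[0,t+1]$. Since $\E w=0$,
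$$\langle w,T_\rho1_C\rangle=\E\,w\,(F(s)-F(t))\leq-\rho^2(b-K\rho^2)D.$$
Combining this with \eqref{expand} and Lemmas \ref{degree2} and \ref{change},
$$S_\rho(f)-S_\rho(C)=2\langle w,T_\rho1_C\rangle+S_\rho(w)\leq-\rho^2D\big(2b(1-\vartheta)-K\sqrt D-K\rho^2\big).$$
The corollary follows when $\eps_0$ is small.
\end{proof}

\section{Proof of Main Theorem: Cylinders}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $v$. Let $0\neq\rho_j\to0$, and let $f_j\colon\R^{n_j}\to[0,1]$ be even, with $\E f_j=v$ and
\begin{equation}\label{beats}
S_{\rho_j}(f_j)\geq\max_{k\leq n_j}S_{\rho_j}(C_k).
\end{equation}
If $v=1/2$, assume that $n_j$ is constant. We show that, along a subsequence, $f_j$ is an equality case of Theorem \ref{level2}. Applied to a sequence of counterexamples, this proves the theorem.

We may assume that $n_j$ is constant or tends to infinity. Rotate so that $M(f_j)=\|M(f_j)\|\operatorname{diag}(c^j)$, with entries ordered by decreasing modulus. By \eqref{expand} and \eqref{beats}, $W_2(f_j)\geq\kappa_{n_j}^2/2-\rho_j^2$. So by \eqref{dual}, both $\E f_jQ_{c^j}$ and $\Lambda_v(c^j)$ tend to $\kappa:=\lim\kappa_{n_j}$.

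By compactness or by Lemma \ref{compact}, a subsequence of $c^j$ converges in $\ell_2$ to a finitely supported $c$ with $\Lambda_v(c)=\kappa$. This $c$ is a maximizer in $\R^{n_j}$ for all large $j$. If $v=1/2$, we may replace $f_j$ by $1-f_j$. So by the proof of Theorem \ref{level2}, $Q_c=(s-k)/\sqrt k$, where $k$ satisfies \eqref{window}. The deficit of $f_j$ relative to $C_k$ satisfies
$$D_j\leq\E(1_{C_k}-f_j)(s-t_k)=\sqrt k\,(\kappa-\E f_jQ_c)\longrightarrow0.$$
The number $\vartheta$ can be chosen independently of $j$. For large $j$, Corollary \ref{local} and \eqref{beats} force $D_j=0$. That is, $f_j=1_{C_k}$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twoset}]
Let $f$ be the even part of $1-1_B$. Then $0\leq f\leq1$ and $\E f=v$. Since $T_\rho$ is positive semidefinite on even functions,
$$\P(X\in A,\,Y\in B)=v-\langle1_A,T_\rho f\rangle\geq v-\sqrt{S_\rho(A)S_\rho(f)}\geq v-\max_kS_\rho(C_k).$$
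A maximizing cylinder and its complement give equality.
\end{proof}

\section{Nearly Gaussian Quadratic Forms}

From now on, constants $K$ are absolute. Let
$$Q:=Q_c\ \text{ with }\ \sum_jc_j^2=\tfrac12,\qquad\tau:=\Big(\sum_jc_j^4\Big)^{1/2},\qquad f_0:=\sign Q.$$
Then $\E Q^2=1$, $\max c_j^2\leq\tau$, $\sum|c_j|^3\leq\tau$ and $\sum|c_j|^5\leq\tau^{5/2}$. Put
$$\eta:=\rho^2,\qquad\alpha:=\sqrt{2/\pi},\qquad\Psi(q):=2\Phi\big(\eta q/\sqrt{1-\eta^2}\big)-1,$$
where $\Phi$ is the standard Gaussian distribution function. Let $\|F\|_*:=\|F\|_4+\|\nabla F\|_4$. We use hypercontractivity \cite{Nel73} to compare $L_p$ norms.

The next lemma is an Edgeworth expansion. Its point is that the first two errors have order $\tau^2$, because the terms of order $\tau$ cancel.

\begin{lemma}\label{edge}
There is an absolute $\tau_0>0$ such that, for $\tau\leq\tau_0$ and $\eta\leq1/4$,
\begin{gather}
\alpha\tau^2/2\leq\alpha-\E|Q|\leq K\tau^2,\label{e1}\\
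\big|\langle f_0,R_\rho f_0\rangle-\alpha^2(\arcsin\eta-\eta)\big|\leq K\eta^2\tau^2,\label{e2}\\
\|R_\rho f_0-\Psi(Q)+\alpha\eta Q\|_*\leq K\eta^2\tau.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
For $|\eps|\leq1$, define $\varphi_\eps$ by
\begin{equation}\label{logphi}
\log\varphi_\eps(\xi):=-\sum_j2c_j^2\xi^2\int_0^1\frac{r\d r}{1-2i\eps rc_j\xi}.
\end{equation}
Then $\varphi_1(\xi)=\E e^{i\xi Q}$, $\varphi_0(\xi)=e^{-\xi^2/2}$ and $\varphi_{-\eps}(\xi)=\varphi_\eps(-\xi)$. For $m\leq3$, the $m$th derivative of \eqref{logphi} in $\eps$ has modulus at most $K\sum_j|c_j\xi|^{m+2}$. By concavity of the logarithm,
\begin{equation}\label{decay}
|\varphi_\eps(\xi)|=\prod_j(1+4\eps^2c_j^2\xi^2)^{-1/(4\eps^2)}\leq(1+4\tau_0\xi^2)^{-1/(8\tau_0)},
\end{equation}
with the product understood as a limit at $\eps=0$. All factors arising below grow at most like a fixed power of the Fourier variables. We take $\tau_0$ so small that \eqref{decay} absorbs them. This also justifies differentiating under the integrals.

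\textbf{Proof of \eqref{e1}.} The function $A(\eps):=\frac1\pi\int_\R(1-\varphi_\eps(\xi))\xi^{-2}\d\xi$ is even, with $A(0)=\alpha$, $A(1)=\E|Q|$ and $|A'''|\leq K\tau^{5/2}$. Let $m_3:=\sum c_j^3$. The coefficient of $\eps^2$ in $\varphi_\eps$ is $(2\tau^2\xi^4-\frac89m_3^2\xi^6)e^{-\xi^2/2}$. So
$$\E|Q|=\alpha\big(1-2\tau^2+\tfrac83m_3^2\big)+O(\tau^{5/2}).$$
By the Cauchy--Schwarz inequality, $m_3^2\leq\tau^2/2$. This proves \eqref{e1}.

\textbf{Proof of \eqref{e2}.} Define
$$z_j:=\frac{4c_j^2\xi\zeta}{(1-2i\eps c_j\xi)(1-2i\eps c_j\zeta)},\qquad J:=\varphi_\eps(\xi)\varphi_\eps(\zeta)\exp\Big(-\frac12\sum_j\int_0^\eta\frac{z_j\d r}{1+r\eps^2z_j}\Big).$$
At $\eps=1$, Gaussian integration shows that $J=\E e^{i\xi Q(X)+i\zeta Q(Y)}$. At $\eps=0$, it is the characteristic function of a standard Gaussian pair with correlation $\eta$.

We have $\eps^2|z_j|\leq1$. The product formula in \eqref{decay} and $y/(1+y)\leq\log(1+y)$ give $\sum|z_j|\leq-2\log|\varphi_\eps(\xi)\varphi_\eps(\zeta)|$. Hence $|J|\leq|\varphi_\eps(\xi)\varphi_\eps(\zeta)|^{2/3}$. Let
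$$\Gamma(\eps,\eta):=-\frac1{\pi^2}\iint_{\R^2}\frac{J-\varphi_\eps(\xi)\varphi_\eps(\zeta)}{\xi\zeta}\d\xi\d\zeta.$$
Since $\sign q=\frac1\pi\int_\R\xi^{-1}\sin(\xi q)\d\xi$, we have $\Gamma(1,\eta)=S_\rho(f_0)-(\E f_0)^2$. By Sheppard's formula, $\Gamma(0,\eta)=\alpha^2\arcsin\eta$.

The substitution $(\xi,\zeta)\mapsto(-\xi,-\zeta)$ shows that $\Gamma$ is even in $\eps$. Each $\eta$ derivative of $\log J$ contains the factor $\xi\zeta$. Applying $m\leq2$ derivatives in $\eps$ to $\log J$, or to its first two $\eta$ derivatives, gives a bound of $\sum|c_j|^{m+2}$ times a polynomial in $|\xi|,|\zeta|$. So $|\partial_\eps^2\partial_\eta^2\Gamma|\leq K\tau^2$. By evenness, $|\partial_\eta^2\Gamma(1,\eta)-\partial_\eta^2\Gamma(0,\eta)|\leq K\tau^2$. Integrating twice in $\eta$ proves \eqref{e2}.

\textbf{Proof of \eqref{e3}.} For $0\leq\eps\leq1$, define
$$\Xi:=\log\varphi_\eps((1-\eta)\xi)+i\eta\xi Q(x)-2\eta(1-\eta)\xi^2\sum_j\frac{c_j^2(1+\eps(x_j^2-1))}{1-2i\eps(1-\eta)c_j\xi},$$
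and let $H(\eps,\eta):=\frac1\pi\int_\R\xi^{-1}\operatorname{Im}e^\Xi\d\xi$, a function of $x$. At $\eps=1$, Gaussian integration gives $e^\Xi=T_\rho e^{i\xi Q}$, so $H(1,\eta)=T_\rho f_0$. At $\eps=0$ we have $\Xi=i\eta\xi Q-(1-\eta^2)\xi^2/2$, so $H(0,\eta)=\Psi(Q)$.

The last term of $\Xi$ has nonpositive real part, so $|e^\Xi|\leq|\varphi_\eps((1-\eta)\xi)|$. For fixed $p$, the $L_p$ norms of $Q_z$ and $\nabla Q_z$ are at most a constant times $|z|$. Consequently, for $m\leq2$, the function $\partial_\eta^m\Xi$ and its gradient in $x$ have $L_p$ norms at most $|\xi|$ times a fixed polynomial in $|\xi|$. The same holds for $\partial_\eps\partial_\eta^m\Xi$ with an extra factor $\tau$, since $(\sum c_j^4)^{1/2}$ and $\sum|c_j|^3$ are at most $\tau$. H\"older's inequality now gives $\|\partial_\eps\partial_\eta^2H\|_*\leq K\tau$. Integrating once in $\eps$ and twice in $\eta$ proves \eqref{e3}.
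\end{proof}

The following lemma replaces Lemma \ref{change}.

\begin{lemma}\label{trace}
After decreasing $\tau_0$, the following holds for $\tau\leq\tau_0$. Let $|w|\leq2$ and $D:=\E|w|\min(|Q|,1)$. Then $\E|wF|\leq K\sqrt D\,\|F\|_*$ for every $F$ with $\|F\|_*<\infty$. Moreover, $\langle w,R_\rho w\rangle\leq K\eta^2D$ when $|\rho|\leq1/4$.
\end{lemma}

\begin{proof}
For $\lambda>0$ we have $\E e^{-\lambda|\nabla Q|^2}=\prod_j(1+8\lambda c_j^2)^{-1/2}\leq(1+8\lambda\tau_0)^{-1/(4\tau_0)}$. So $\E|\nabla Q|^{-8}\leq K$ when $\tau_0$ is small. Let $V:=\nabla Q/|\nabla Q|^2$. Since $\langle x,\nabla Q\rangle-\Delta Q=2Q$,
$$|\langle x,V\rangle-\operatorname{div}V|\leq(2|Q|+4)/|\nabla Q|^2.$$
The right side has $L_2$ norm at most $K$, and so does $V$.

Let $\Theta(q,a):=\int_{-\infty}^q(|a|-|r|)_+\d r$. Then $0\leq\Theta\leq a^2$ and $|\partial_a\Theta|\leq2|a|$. Integrating $\langle V,\nabla[\Theta(Q,F)]\rangle$ by parts,
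$$\E(|F|-|Q|)_+\leq\E F^2|\langle x,V\rangle-\operatorname{div}V|+2\E|F||V||\nabla F|\leq K\|F\|_*^2.$$
Also $(|F|-1)_+\leq F^2$. So for every $\lambda>0$,
$$\lambda\E|wF|\leq D+2\E\big(\lambda|F|-\min(|Q|,1)\big)_+\leq D+K\lambda^2\|F\|_*^2.$$
Optimizing over $\lambda$ proves the first claim.

Write $T_{1/2}=T_{1/\sqrt3}T_{\sqrt3/2}$. Hypercontractivity and the Hermite expansion give $\|T_{1/2}F\|_*\leq K\|F\|_2$. By the first claim and duality, $\|T_{1/2}w\|_2^2\leq KD$. Finally, $\langle w,R_\rho w\rangle\leq(4\rho)^4\|T_{1/2}w\|_2^2$.
\end{proof}

\section{Proof of Main Theorem: The Arcsine Bound}

\begin{proof}[Proof of Theorem \ref{arcsin}]
Suppose there is a sequence of counterexamples $f$, in arbitrary dimensions, with $\eta=\rho^2\to0$. We omit the sequence index. By \eqref{expand}, $W_2(f)\geq\alpha^2-\eta$. After a rotation, $Q:=P_2f/\|P_2f\|_2$ equals $Q_c$ with $\sum c_j^2=1/2$.

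Take $v=1/2$. By Lemma \ref{compact}, maximizing sequences have a Gaussian limit, so $\kappa_\infty=\Lambda_{1/2}(\sqrt2G)=1/\sqrt\pi$. Applying \eqref{dual} to $(1+f)/2$ shows that $\Lambda_{1/2}(\sqrt2c)\to\kappa_\infty$. So $\tau\to0$, again by Lemma \ref{compact}.

Let $w:=f-f_0$, so that $wQ\leq0$. Define
$$\delta:=\alpha-\E|Q|,\qquad D:=\E|w|\min(|Q|,1),\qquad D_1:=\E|w||Q|.$$
By \eqref{e1}, $\delta\geq\alpha\tau^2/2$. Also
\begin{equation}\label{w2}
\sqrt{W_2(f)}=\E fQ=\alpha-\delta-D_1.
\end{equation}
So $\delta$, $D_1$ and $D$ all tend to zero. H\"older's inequality on the set $\{|Q|>1\}$ gives $D_1\leq KD^{3/4}$.

For small $\eta$ and all $q\geq0$, we have $\Psi(q)\geq(\alpha\eta/2)\min(q,1)$. So \eqref{e3} and Lemma \ref{trace} imply
$$2\langle w,R_\rho f_0\rangle\leq-\alpha\eta D+2\alpha\eta D_1+K\eta^2\tau\sqrt D.$$
Adding \eqref{e2} and the second claim of Lemma \ref{trace},
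$$\langle f,R_\rho f\rangle\leq\alpha^2(\arcsin\eta-\eta)-\alpha\eta D+2\alpha\eta D_1+K\eta^2(\tau^2+D).$$
We now add $\eta W_2(f)$, using \eqref{w2}. The terms linear in $D_1$ cancel, leaving
$$S_\rho(f)-\frac2\pi\arcsin\eta\leq\eta\Big(-2\alpha\delta-\alpha D+2\delta^2+KD^{3/2}+K\eta(\delta+D)\Big).$$
The right side is nonpositive once $\eta$, $\delta$ and $D$ are small. This contradiction completes the proof.
\end{proof}

\end{document}
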